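\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\q}{{\bf u}}
\newcommand{\x}{{\bf x}}
\newcommand{\kk}{{\bf k}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\Res}{{\rm Res}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf Convection between rigid plates obeys a non-local
Swift-Hohenberg equation, and no local one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I prove that a Swift-Hohenberg equation with the cubic term $A\,\cG\star A^2$
models three-dimensional Boussinesq convection between rigid plates, at every
finite Prandtl number. At a distance $\eps^2$ from onset, solutions of the
model that remain of size $\eps$ describe the flow with root-mean-square error
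$O(\eps^2)$ over times $O(\eps^{-2})$. The bound is uniform in the horizontal
period, and rolls of all orientations may be present together. I determine
exactly which kernels $\cG$ have this property, and prove that no cubic term
built from finitely many derivatives has it.
\end{abstract}

\section{Introduction}

Take a wide layer of fluid, $|z|<\half$, heated from below. Its velocity
$\q=(\q_h,w)$ and temperature disturbance $\theta$ satisfy
\begin{equation}
\begin{aligned}
 \kappa\left(\partial_t\q+\q\cdot\nabla\q\right)
   &=-\nabla p+R\,\theta\,{\bf e}_z+\nabla^2\q\,,\qquad\nabla\cdot\q=0\,,\\
 \partial_t\theta+\q\cdot\nabla\theta&=R\,w+\nabla^2\theta\,,
\end{aligned}
\label{rb}
\end{equation}
where $\kappa=1/Pr>0$ and $R=\sqrt{Ra}$. The plates are rigid and isothermal,
so $\q$ and $\theta$ vanish on them. Write $\Delta$ for the horizontal
Laplacian. A simpler system of the same type is the toy problem of
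Roberts~\cite{Roberts},
\begin{equation}
 \partial_ta=ra-(1+\Delta)^2a-ab\,,\qquad
 \partial_tb=rb-(1-\Delta)^2b+a^2\,.
\label{toy}
\end{equation}
In both systems instability sets in on a circle $|\kk|=k_0$ of wavevectors.
Put $R=R_c+\eps^2$, with $R_c$ the threshold, and $\cD=k_0^2+\Delta$. The
customary model of the resulting planforms is the equation of Swift \&
Hohenberg~\cite{SH}, whose nonlinearity is $A^3$. Roberts argued on formal
grounds that it should be replaced by
\begin{equation}
 \partial_tA=\eps^2\mu A-\xi^2\cD^2A-A\,\cG\star A^2\,,
\label{model}
\end{equation}
with a radial kernel $\cG$ whose transform is fixed on the disc $|\kk|<2k_0$
by matching the cubic interactions of critical modes.

Those interactions have been computed by systematic expansion, notably by
Schl\"uter, Lortz \& Busse~\cite{SLB}, Cross~\cite{Cross} and Decker \&
Pesch~\cite{DP}. Melbourne~\cite{Melbourne} justified a reduction to non-local
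equations for steady states. Later studies of~(\ref{model}), such as
\cite{Lin,MD,KT}, take it as their starting point. Error bounds for the
time-dependent problem concern Ginzburg-Landau equations, either with one
extended direction~\cite{Sch94,KT,BS} or near one roll
orientation~\cite{Sch95}; Hilder \& Jansen~\cite{HJ} summarise the position in
two directions. I know of no earlier error bound between~(\ref{rb}) and any
Swift-Hohenberg equation that admits the whole critical circle, and of no
proof that local models must fail.

This paper supplies both. After establishing the linear theory (\S2) and
constructing the kernel (\S3), I prove three things.
Firstly, (\ref{model}) is sufficient: if $|A|\le M\eps$, then suitably started
solutions of~(\ref{rb}) stay within $C\eps^2$ of the field that $A$ represents
for $t\le T/\eps^2$, with $C$ independent of the horizontal period (\S4).
Secondly, every convective flow eventually meets the conditions on the initial
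data at most times, and for~(\ref{toy}) even the bound on $|A|$ is unnecessary
(\S5). Thirdly, non-locality is necessary: every local cubic model makes an
error as large as the pattern itself (\S6).

The necessity needs a new argument, because the uniqueness asserted
in~\cite{Roberts} is not quite right. If $\cG$ has transform
$\gamma(|\kk|^2)$, then only the combination
\begin{equation}
 \beta_\gamma(s)=\gamma(0)+\gamma(s)+\gamma(4k_0^2-s)\,,\qquad
 0\le s\le4k_0^2\,,
\label{beta}
\end{equation}
matters. For example, a transform that is affine in $s$ on the disc is
equivalent to a constant one. So variation of $\gamma$ over the disc does not
by itself exclude a local model.

\section{Just one circle of modes is critical}

All fields, including $p$, are periodic in $\x=(x_1,x_2)$ with respect to an
arbitrary lattice. Horizontal integrals are averages over a cell. Constants
$C$ and $c$ may depend on $Pr$ and $\cG$, but not on $\eps$, and not on the
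lattice unless I say so. For $U=(\q,\theta)$ and
$V=(\tilde\q,\tilde\theta)$ define
\begin{gather*}
 \langle U,V\rangle=\int(\kappa\,\q\cdot\tilde\q+\theta\tilde\theta)\,,\qquad
 \ell(U,V)=\int(w\tilde\theta+\theta\tilde w)\,,\\
 Q(U,V)=\int\nabla U:\nabla V-R_c\,\ell(U,V)\,,\qquad
 \cB(U,V,W)=\langle\q\cdot\nabla V,W\rangle\,.
\end{gather*}
Write $\|U\|^2=\langle U,U\rangle$ and $Q(U)=Q(U,U)$. For functions of $\x$
alone, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the usual $L^2$ product
and norm. Let $\cV$ be the space of $H^1$ fields that have solenoidal velocity
and vanish on the plates. On $\cV$ the form $\cB$ is antisymmetric in its last
two arguments, and (\ref{rb}) reads
\begin{equation}
 \langle\partial_tU,V\rangle+Q(U,V)-\eps^2\ell(U,V)+\cB(U,U,V)=0\,,
 \qquad V\in\cV\,.
\label{weak}
\end{equation}
A \emph{flow} means a Leray-Hopf weak solution of~(\ref{weak}) that obeys the
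energy inequality from $t=0$ and from almost every later time. Flows exist for
all data of finite energy. I use neither their regularity nor their
uniqueness.

The reflection $S:(\q_h,w,\theta)(z)\mapsto(\q_h,-w,-\theta)(-z)$ preserves all
four forms. Hence, if each argument is $S$-odd or $S$-even, a form vanishes
when the number of $S$-odd arguments is odd. I call this the parity rule.

At a wavevector with $s=|\kk|^2>0$, a field splits into a horizontal velocity
perpendicular to $\kk$ and a poloidal field
\[
 P[f,\Theta]A=\left(f'(z)\nabla_hA,\;-f(z)\Delta A,\;\Theta(z)A\right),\qquad
 A=e^{i\kk\cdot\x},
\]
where $f=f'=\Theta=0$ on the plates. The two parts are orthogonal in $L^2$, in
$H^1$ and for $Q$. On the first part, and at $\kk=0$, we have $w=0$ and
$Q(V)=\int|\nabla V|^2$. On the second, $Q$ is the value at $R=R_c$ of
\[
 q_s(f,\Theta)=s(\Lambda f,\Lambda f)+(\Theta,\Lambda\Theta)-2Rs(f,\Theta)\,.
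\]
Here $\Lambda=s-\partial_z^2$, and $(u,v)=\int_{-1/2}^{1/2}uv\,dz$.

That the neutral curve has a single non-degenerate minimum is usually taken
from computation~\cite{PS,HI}. I prove it, by a sine expansion in the manner
of Jeffreys~\cite{Jeffreys}, so that nothing below rests on numerical evidence.

\begin{lemma}\label{circle}
There are $R_c>0$ and $s_0=k_0^2>0$ such that, at $R=R_c$, the form $q_s$ is
positive definite for $s\ne s_0$, while $q_{s_0}\ge0$ vanishes only on the
multiples of one pair $(f,\Theta)$, which is even in $z$. Near $s_0$ the least
eigenvalue of $q_s$ relative to $\|\cdot\|^2$ is simple, and equals
$\sigma(s)=\xi^2(s-s_0)^2+O(|s-s_0|^3)$ with $\xi>0$.
\end{lemma}

\begin{proof}
Put $x=s/\pi^2$, $y=R^2/\pi^4$ and
$f=\sum_{n\ge1}n^{-1}v_n\sin n\pi(z+\half)$. The conditions $f'(\pm\half)=0$
say that $v_n$ sums to zero over odd $n$, and also over even $n$. Minimising
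over $\Theta$ gives
\[
 \min_\Theta q_s=\half\pi^4s\sum d_nv_n^2\,,\qquad
 n^2d_n=(n^2+x)^2-\frac{xy}{n^2+x}\,.
\]
Let $0\le y\le27$. Since $x/(n^2+x)^3\le4/(27n^4)$,
\[
 (1-4n^{-4})(n^2+x)^2\le n^2d_n\le(n^2+x)^2\,.
\]
So $d_n>0$ for $n\ge2$, and the terms with even $n$ are positive definite. By
the Cauchy-Schwarz inequality the terms with odd $n$ have, for given $v_1$, a
unique minimiser. The minimum is $Jv_1^2$, where
\[
 J(x,y)=d_1+1/\Sigma\,,\qquad\Sigma=\sum_{n=3,5,\dots}1/d_n\,.
\]

The function $J$ is strictly convex in $x$. Indeed, with primes denoting
$x$-derivatives, $n^2d_n''\ge2$ for all $n$, and $0<n^2d_n'\le2(n^2+x)$ for
$n\ge3$. Thus $0<d_n'/d_n\le162/(77(9+x))$ for $n\ge3$, and
$\Sigma''\le2\Sigma\sup(d_n'/d_n)^2$. Also $1/\Sigma\le d_3\le(9+x)^2/9$.
Therefore
\[
 (1/\Sigma)''\ge-\Sigma''/\Sigma^2\ge-\tfrac89\left(\tfrac{81}{77}\right)^2>-1\,,
 \qquad J''>1\,.
\]
Now $J(x,0)\ge1$, $J(0,y)\ge1$, and $J\ge(1+x)^2-27$. On the other hand
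$J(1,27)<0$, because there $d_1=-\frac{19}2$ and
$\Sigma\ge\frac9{100}+\frac{25}{676}>\frac18$. So $\min_xJ$ vanishes at some
$y_c\in(0,27)$, at a unique $x_0>0$, and $J(x,y_c)\ge\half(x-x_0)^2$. As $J$
decreases with $y$, this is the threshold of instability.

The null pair contains only odd $n$, so it is even in $z$, and it has
$v_1\ne0$. Analytic perturbation theory~\cite{Kato} continues it to a
normalised, real, even eigenfunction $(f_s,\Theta_s)$, smooth in $(s,z)$. Its
eigenvalue satisfies $\sigma(s)\ge cJ(x,y_c)\ge c(s-s_0)^2$, so $\xi>0$.
\end{proof}

From now on $(f,\Theta)$ is the normalised null pair, which satisfies
$\Lambda^2f=R_c\Theta$ and $\Lambda\Theta=R_cs_0f$ at $s=s_0$. Define
\[
 \Phi_0=P[f,\Theta]\,,\qquad\mu=2s_0(f,\Theta)>0\,.
\]
This fixes the linear coefficients of~(\ref{model}), and $\Phi_0A$ is the
field that $A$ represents.

Choose a smooth cut-off $0\le\chi(s)\le1$, equal to one near $s_0$ and
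supported in a small interval on which $(f_s,\Theta_s)$ is defined. A function
of $s$, such as $\chi$, acts on functions of $\x$ as a Fourier multiplier. Let
$\Phi$ be the multiplier $\chi(s)P[f_s,\Theta_s]$, and $\Phi^*$ its adjoint.
The fields $\Phi A$ and $\Phi_0A$ are $S$-odd.

\begin{lemma}\label{coercive}
For $V\in\cV$, put $\psi=\Phi^*V$ and $V^\flat=V-\Phi_0\psi$. Then
$\|\psi\|\le\|V\|$ and
\[
 \|\cD\psi\|^2+\|V^\flat\|_{H^1}^2\le C\,Q(V)\,.
\]
\end{lemma}

\begin{proof}
Treat one wavevector at a time. The first bound holds because the eigenfunction
is normalised. Where $\chi=1$, write $V=\Phi\psi+V^\perp$. The spectral gap
gives $Q(V)\ge\sigma(s)\|\psi\|^2+c\|V^\perp\|^2$, and the symbol of
$\Phi-\Phi_0$ is $O(|s-s_0|)$. The inequality
$\int|\nabla V^\perp|^2\le Q(V^\perp)+C\|V^\perp\|^2$ upgrades the $L^2$ bound
to $H^1$.

Elsewhere $Q(V)\ge c\|V\|_{H^1}^2$. On compact ranges of $s$ this follows from
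Lemma~\ref{circle} and continuity. For small $s$ use
$\pi\|w\|\le\|\partial_zw\|\le|\kk|\,\|\q_h\|$, and for large $s$ use
$\|V\|\le C\|\nabla V\|/|\kk|$. In both cases
$R_c|\ell(V,V)|\le\half\int|\nabla V|^2$.
\end{proof}

\section{Harmonics feed back through a convolution}

Here I construct the kernel and show that it accounts for the cubic
interactions, up to terms that contain $\cD$. Call a function band-limited if
its wavenumbers are at most $4k_0$. On such functions any multiplier that is
smooth in $\kk$ is convolution with an integrable kernel. It is therefore
bounded on $L^2$ and on $L^\infty$, independently of the lattice. This applies
in particular to derivatives.

Write $\equiv$ for equality up to products in which $\cD$ acts on one of the
factors. For functions $\alpha(\x)$ and $\psi(\x)$,
\[
 \Delta\alpha\equiv-s_0\alpha\,,\qquad
 \nabla_h\alpha\cdot\nabla_h\psi\equiv(s_0+\half\Delta)(\alpha\psi)\,.
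\]
The advection of $\Phi_0\psi$ by the velocity of $\Phi_0\alpha$ is
\begin{equation}
 \equiv\begin{pmatrix}
 f'^2(\nabla_h\alpha\cdot\nabla_h)\nabla_h\psi+s_0ff''\alpha\nabla_h\psi\\
 s_0ff'(\nabla_h\alpha\cdot\nabla_h\psi+s_0\alpha\psi)\\
 f'\Theta\,\nabla_h\alpha\cdot\nabla_h\psi+s_0f\Theta'\alpha\psi
 \end{pmatrix}.
\label{advect}
\end{equation}
When $\psi=\alpha$ this is $\equiv F\alpha^2$, where $F$ is the linear operator
\[
 F\rho=\begin{pmatrix}
 \half[f'^2(s_0+\half\Delta)+s_0ff'']\nabla_h\rho\\
 s_0ff'(2s_0+\half\Delta)\rho\\
 [f'\Theta(s_0+\half\Delta)+s_0f\Theta']\rho
 \end{pmatrix}.
\]
The horizontal part of $F\rho$ is a gradient, so it forces only poloidal
fields. Testing $Fe^{i\kk\cdot\x}$ against $P[\phi,\tau]e^{i\kk\cdot\x}$ and
integrating by parts in $z$ gives $\kappa s(m_s,\phi)+(h_s,\tau)$, where
\[
 m_s=\half\left[(s-3s_0)f'\omega-s_0f\omega'\right],\qquad
 h_s=s_0(f\Theta)'-\half sf'\Theta\,,\qquad\omega=f''-s_0f\,.
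\]
Both $m_s$ and $h_s$ are odd in $z$ and vanish on the plates. Let
$(\phi_s,\tau_s)$ be the odd solution of
\begin{equation}
 \Lambda^2\phi-R_c\tau=-\kappa m_s\,,\qquad
 \Lambda\tau-R_cs\phi=-h_s\,,\qquad
 \phi=\phi'=\tau=0\mbox{ at }z=\pm\half\,.
\label{harm}
\end{equation}
It exists and is unique for $s>0$ by Lemma~\ref{circle}, and for $s=0$ because
the system is then triangular. The coefficients are polynomial in $s$, so by
Cramer's rule the solution is meromorphic in $s\in{\mathbb C}$, with no pole
on $[0,\infty)$. Let $Y$ be the multiplier $P[\phi_s,\tau_s]$, and put
\begin{equation}
 g(s)=-\kappa s(m_s,\phi_s)-(h_s,\tau_s)\,,\qquad\beta=\beta_g\,.
\label{g}
\end{equation}
The field $Y\rho$ is $S$-even, and for all $V\in\cV$
\begin{equation}
 Q(Y\rho,V)=-\langle F\rho,V\rangle\,,\qquad
 \langle F\tilde\rho,Y\rho\rangle=-\langle\tilde\rho,g\rho\rangle\,.
\label{Y}
\end{equation}
In particular $g\ge0$. Since $\tau_0''=s_0(f\Theta)'$, we have
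$g(0)=(\tau_0',\tau_0')=s_0(f\Theta,\tau_0')>0$.

A \emph{kernel} means a real, radial, finite measure $\cG$ whose transform is
$\gamma(|\kk|^2)$ with $\gamma\in C^\infty[0,\infty)$. The delta function is
one. Call the kernel \emph{matched} if $\beta_\gamma=\beta$ on $[0,4s_0]$.
Cutting off $g$ smoothly beyond $4s_0$ gives a matched kernel. The function
$\beta$ is the roll coupling function of~\cite{SLB,Cross}, in the present
normalisation.

\begin{lemma}\label{interact}
For real band-limited $\alpha$, $\psi$, $\rho$, and $V\in\cV$,
\begin{gather*}
 |\cB(\Phi_0\alpha,\Phi_0\alpha,V)+Q(Y\alpha^2,V)|
   \le C\|\alpha\|_\infty\|\cD\alpha\|\,\|V\|\,,\\
 |\cB(\Phi_0\alpha,Y\rho,\Phi_0\psi)+\cB(Y\rho,\Phi_0\alpha,\Phi_0\psi)
   -\langle\alpha\,g\rho,\psi\rangle|\le C\|\rho\|_\infty\,\delta(\alpha,\psi)\,,
\end{gather*}
where $\delta(\alpha,\psi)=\|\cD\alpha\|\,\|\psi\|+\|\alpha\|\,\|\cD\psi\|$.
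\end{lemma}

\begin{proof}
The first bound follows from (\ref{advect}) and~(\ref{Y}). For the second, let
${\bf j}(\alpha,\psi)=\alpha\nabla_h\psi-\psi\nabla_h\alpha$. Its divergence is
$\alpha\cD\psi-\psi\cD\alpha\equiv0$. The horizontal velocity of $Y\rho$ is the
gradient of a function bounded by $C\|\rho\|_\infty$. So its product with
${\bf j}$, evaluated on $\alpha$ and $\psi$ or on like derivatives of them,
integrates to $O(\|\rho\|_\infty\delta)$.

The first term equals $-\cB(\Phi_0\alpha,\Phi_0\psi,Y\rho)$. Up to $\equiv$, the
field~(\ref{advect}) differs from $F(\alpha\psi)$ only by the horizontal vector
\[
 \half f'^2\sum_i{\bf j}(\partial_i\alpha,\partial_i\psi)
 +\half s_0ff''\,{\bf j}(\alpha,\psi)\,.
\]
By~(\ref{Y}), the first term is thus
$\langle\alpha\psi,g\rho\rangle+O(\|\rho\|_\infty\delta)$.

The second term equals
$\half\cB(Y\rho,\Phi_0\alpha,\Phi_0\psi)-\half\cB(Y\rho,\Phi_0\psi,\Phi_0\alpha)$.
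Each component of $\Phi_0$ is a fixed function of $z$ times a horizontal
differential operator. So vertical advection cancels in this difference, and
horizontal advection leaves only terms in ${\bf j}$.
\end{proof}

The next lemma shows that all matched kernels are interchangeable.

\begin{lemma}\label{gauge}
If $h\in C^\infty[0,\infty)$ has $\beta_h=0$ on $[0,4s_0]$, then real
band-limited $\alpha$ and $\psi$ satisfy
$|\langle\alpha\,h\alpha^2,\psi\rangle|\le C_h\|\alpha\|_\infty^2\,\delta(\alpha,\psi)$.
\end{lemma}

\begin{proof}
In Fourier variables the left side is the modulus of
\[
 \tfrac13\sum_{\kk_1+\dots+\kk_4=0}
 K\,\hat\alpha(\kk_1)\hat\alpha(\kk_2)\hat\alpha(\kk_3)\hat\psi(\kk_4)\,,
 \qquad K=h(s_1)+h(s_2)+h(s_3)\,,
\]
where $s_j=|{\bf p}_j|^2$ and ${\bf p}_j=\kk_j+\kk_4$. Put
$\delta_j=s_0-|\kk_j|^2$. Then
\[
 s_1+s_2+s_3-4s_0=-\sum_{j=1}^4\delta_j\,,\qquad
 2\,{\bf p}_1\cdot{\bf p}_2=\delta_1+\delta_2-\delta_3-\delta_4\,,
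\]
and similarly for the other two pairs. Three vectors in a plane have zero Gram
determinant. Hence $s_1s_2s_3$ is a combination of the $\delta_j$ with
polynomial coefficients.

Extend $h$ to $s<0$ by $h(s)=-h(0)-h(4s_0-s)$. The extension is smooth, and
$\beta_h=0$ on all of $\mathbb R$. So on the plane $s_1+s_2+s_3=4s_0$ the
function $K$ vanishes along the three lines $s_j=0$. Dividing by one linear
factor at a time gives
\[
 K=(s_1+s_2+s_3-4s_0)K_1+s_1s_2s_3K_2
\]
with smooth $K_1$ and $K_2$. Thus $K=\sum_j\delta_jM_j$ with $M_j$ smooth in
$(\kk_1,\kk_2,\kk_3)$. After a cut-off, each $M_j$ is the transform of an
integrable function on ${\mathbb R}^6$. H\"older's inequality, with two factors
$\alpha$ in $L^\infty$ and the remaining factors in $L^2$, gives the result.
\end{proof}

\section{The non-local equation tracks the flow}

\begin{theorem}\label{valid}
Let $\cG$ be matched and $0<\eps\le\eta\le1$. On any lattice, let $A$
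solve~(\ref{model}) with $A(0)\in H^2$ and $|A|\le\eta$ for $0\le t\le t_*$.
Then every flow $U$ satisfies, for $0\le t\le t_*$,
\[
 \|U(t)-\Phi_0A(t)\|\le Ce^{C\eta^2t}
 \left(\|U(0)-\Phi_0A(0)\|+\|\cD A(0)\|+\eta\|A(0)\|\right).
\]
\end{theorem}

The main case is $\eta=M\eps$ and $t_*=T/\eps^2$, with $\|U(0)-\Phi_0A(0)\|$ and
$\|\cD A(0)\|$ of order $\eps^2$. The error is then $O(\eps^2)$. The condition
on $\cD A(0)$ confines the spectrum, in mean square, to within $O(\eps)$ of the
critical circle. It places no restriction on direction.

A bound on the amplitude is the usual hypothesis in Ginzburg-Landau
theorems~\cite{Sch94,BS}. Here it holds, for instance, whenever
$\sum|\hat A(\kk,0)|\le M\eps/2$ and $T\le T_0(M)$, on every lattice. Indeed
this sum is an algebra norm, in which the linear flow of~(\ref{model}) has norm
at most $e^{\eps^2\mu t}$, so Duhamel's formula keeps it below $M\eps$.

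The proof combines the energy method of Serrin~\cite{Serrin} and
Joseph~\cite{Joseph} with the separation of critical and damped modes used by
Schneider~\cite{Sch94}. It needs pointwise bounds only on the approximation,
never on the error. That is why the size of the cell does not enter.

\begin{proof}
\emph{The model.} The terms $\eps^2\mu A-A\,\cG\star A^2$ have norm at most
$C\eta^2\|A\|$. Put
\[
 E=\|\cD A\|^2+\eta^2\|A\|^2\,,\qquad
 H=\|\cD^2A\|+\eta\|\cD A\|+\eta^2\|A\|\,.
\]
Testing~(\ref{model}) with $\cD^2A+\eta^2A$ gives $\dot E+cH^2\le C\eta^2E$.
Hence
\begin{equation}
 E(t)+\int_0^tH^2\,dt'\le Ce^{C\eta^2t}E(0)\,,\qquad\|\partial_tA\|\le CH\,.
\label{Eest}
\end{equation}

\emph{The approximation.} Let $\alpha=\chi A$, $Z=Y\alpha^2$ and
$\Psi=\Phi A+Z$. The symbols of $\Phi-\Phi_0\chi$ and $1-\chi$ vanish at $s_0$.
Together with the multiplier bounds of \S3, this gives
\begin{equation}
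\begin{gathered}
 \|\Phi A-\Phi_0\alpha\|_{H^1}+\|A-\alpha\|_{H^2}\le C\|\cD A\|\,,\\
 \|\Phi A\|_{W^{1,\infty}}+\|\Phi_0\alpha\|_{W^{1,\infty}}\le C\eta\,,\qquad
 \|Z\|_{W^{1,\infty}}\le C\eta^2\,,\\
 \|Z\|_{H^1}\le C\eta\|A\|\,,\qquad\|\partial_tZ\|\le C\eta H\,.
\end{gathered}
\label{bounds}
\end{equation}
In particular $\|\Psi-\Phi_0A\|\le CE^{1/2}$.

\emph{The residual.} Let $\Res(V)$ be the left side of~(\ref{weak}) with $\Psi$
in place of $U$. I claim that
\begin{equation}
 |\Res(V)|\le CH\left(Q(V)^{1/2}+\eta\|V\|\right).
\label{res}
\end{equation}
Write $\approx$ for equality up to such an error, and split
$V=\Phi_0\psi+V^\flat$ as in Lemma~\ref{coercive}. By that lemma, $H$ times any
of $\|V^\flat\|$, $\|\cD\psi\|$ and $\eta\|\psi\|$ is $\approx0$. In particular
$\eta^2\delta(\alpha,\psi)\approx0$. The residual consists of four groups of
terms.

\begin{enumerate}
\item The terms linear in $\Phi A$. By the definition of $\Phi$,
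\[
 \langle\Phi\,\partial_tA,V\rangle+Q(\Phi A,V)
 =\langle\partial_tA+\sigma A,\psi\rangle\,.
\]
Replacing $\sigma$ by $\xi^2\cD^2$ costs $C\|\cD^2A\|\,\|\cD\psi\|$. Next,
\[
 \eps^2\ell(\Phi A,V)\approx\eps^2\ell(\Phi_0\alpha,\Phi_0\psi)
 =2\eps^2(f,\Theta)\langle-\Delta\alpha,\psi\rangle
 \approx\eps^2\mu\langle A,\psi\rangle\,,
\]
with errors $C\eta^2(\|\cD A\|\,\|V\|+\|A\|\,\|V^\flat\|)$. By~(\ref{model})
the group is $\approx-\langle A\,\gamma A^2,\psi\rangle$. Replacing $A$ by
$\alpha$ costs $C\eta^2\|\cD A\|\,\|\psi\|$ and leaves
$-\langle\alpha\,\gamma\alpha^2,\psi\rangle$.

\item The terms $Q(Z,V)+\cB(\Phi A,\Phi A,V)$. By the parity rule $V$ may be
replaced by $V^\flat$. Then (\ref{bounds}) and the first part of
Lemma~\ref{interact} bound the group by $C\eta\|\cD A\|\,\|V^\flat\|\approx0$.

\item The terms $\cB(\Phi A,Z,V)+\cB(Z,\Phi A,V)$. Replacing $V$ by
$\Phi_0\psi$ costs $C\eta^2\|A\|\,\|V^\flat\|$. Replacing $\Phi A$ by
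$\Phi_0\alpha$ then costs $C\eta^2\|\cD A\|\,\|\psi\|$. By the second part of
Lemma~\ref{interact}, the group is
$\approx\langle\alpha\,g\alpha^2,\psi\rangle$.

\item The terms $\langle\partial_tZ,V\rangle-\eps^2\ell(Z,V)+\cB(Z,Z,V)$.
By~(\ref{bounds}) they are at most $C\eta H\|V\|\approx0$.
\end{enumerate}
The total is $\approx\langle\alpha\,(g-\gamma)\alpha^2,\psi\rangle$, which is
$\approx0$ by Lemma~\ref{gauge}. This proves~(\ref{res}).

\emph{The error.} The field $\Psi$ has finitely many horizontal Fourier modes,
is smooth in $z$ and $C^1$ in $t$, and so may be used as a test function
in~(\ref{weak}). Subtract the resulting identity from the energy inequality for
$U$, and add the identity for $\half\|\Psi\|^2$. For $W=U-\Psi$ this gives
\begin{equation}
 \left[\half\|W\|^2\right]_0^t\le\int_0^t
 \left\{-Q(W)+\eps^2\ell(W,W)-\cB(W,\Psi,W)-\Res(W)\right\}dt'\,.
\label{rel}
\end{equation}
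Now split $W=\Phi_0\psi+W^\flat$. The parity rule gives
$\cB(\Phi_0\psi,\Phi A,\Phi_0\psi)=0$. Hence, by Lemma~\ref{coercive}
and~(\ref{bounds}),
\[
 |\cB(W,\Psi,W)|\le C\eta\|W\|\,Q(W)^{1/2}+C\eta^2\|W\|^2\,.
\]
With (\ref{res}) and Young's inequality, (\ref{rel}) becomes
\begin{equation}
 \|W(t)\|^2+\int_0^tQ(W)\,dt'\le\|W(0)\|^2
 +C\int_0^t\left(\eta^2\|W\|^2+H^2\right)dt'\,.
\label{gron}
\end{equation}
Gronwall's inequality, (\ref{Eest}) and $\|\Psi-\Phi_0A\|\le CE^{1/2}$ complete
the proof.
\end{proof}

The order $\eps^2$ cannot be improved. In the main case (\ref{gron}) shows that
$\int Q(W)\,dt=O(\eps^4)$ over a time $T/\eps^2$. So $W^\flat=O(\eps^3)$ in
space-time mean square, and the $S$-even part of $U$ equals $Z$ to that
accuracy. The horizontal mean of $Z$ has temperature $\tau_0\|\alpha\|^2$,
which is of order $\eps^2$ for a pattern of size $\eps$, whereas $\Phi_0A$ has
no $S$-even part.

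The same estimate shows that the flow with vertical vorticity is $O(\eps^3)$,
since it too is contained in $W^\flat$. Rigid plates are essential here.
Between stress-free plates that flow is undamped at long wavelengths~\cite{SZ},
and the theorem fails: a uniform drift of speed $\eps^2$ changes the data by
$O(\eps^2)$, but displaces the pattern by a distance $T$.

\section{Dissipation supplies some of the hypotheses}

The conditions on the initial data in Theorem~\ref{valid} are not special.
Eckhaus~\cite{Eckhaus} showed that in one dimension small solutions are drawn
to the Ginzburg-Landau form. The following is a counterpart in two horizontal
dimensions, for data of any size. Its proof shifts the temperature by a fixed
profile, as in the background method~\cite{DC}.

\begin{theorem}\label{attract}
There are $C$ and $\eps_0$, depending only on $Pr$, such that for
$0<\eps\le\eps_0$ every flow on every lattice satisfies, for all large $t$ and
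with $A=\Phi^*U$,
\[
 \|U(t)\|\le C\eps\,,\qquad
 \eps^2\int_t^{t+\eps^{-2}}\left(\|U-\Phi_0A\|^2+\|\cD A\|^2\right)dt'
 \le C\eps^4\,.
\]
\end{theorem}

\begin{proof}
Apply~(\ref{rel}), from almost any starting time, to the steady field
$\Psi=N\eps^2({\bf 0},0,\tau_0)$, where $N$ is a constant. The horizontal mean
of $w$ vanishes, so $\Res(W)=Q(\Psi,W)$. This is at most
$CN\eps^2Q(W)^{1/2}$.

Split $W=\Phi_0\psi+W^\flat$. By Lemma~\ref{coercive} and the normalisation of
$(f,\Theta)$, we have $\|W\|^2=\|\psi\|^2+O(\|W\|Q(W)^{1/2})$. Since
$s_0(f\Theta,\tau_0')=g(0)$,
\[
 \cB(W,\Psi,W)=N\eps^2\left\{g(0)\|W\|^2+O\left(\|W\|Q(W)^{1/2}\right)\right\}.
\]
Fix $N$ so large that $Ng(0)\|W\|^2\ge\ell(W,W)+\|W\|^2$ for all $W$. For small
$\eps$, Young's inequality then gives, in the integrated sense,
\[
 \frac{d}{dt}\|W\|^2+Q(W)+\eps^2\|W\|^2\le C\eps^4\,.
\]
So $\|W\|^2\le C\eps^2$ eventually, and the integral of $Q(W)$ over any later
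interval of length $\eps^{-2}$ is at most $C\eps^2$. Finally
$Q(U)\le2Q(W)+C\eps^4$, and Lemma~\ref{coercive} applies to $U$.
\end{proof}

Thus at most late times any flow provides suitable initial data for
Theorem~\ref{valid}. What remains a hypothesis is the pointwise bound
$|A|\le M\eps$. I have not proved it for general data uniformly in the lattice,
and it may fail where rolls focus strongly.

For the toy problem no such hypothesis is needed. Let $0\le r<1$, and let $\cG$
be the kernel proposed in~\cite{Roberts}, the inverse of
${\cal M}=(1-\Delta)^2-r$. Then $\cG\ge0$ pointwise, because
${\cal M}=(1-\sqrt r-\Delta)(1+\sqrt r-\Delta)$.

\begin{theorem}\label{toythm}
Let $(a,b)$ solve~(\ref{toy}), and let
$\partial_tA=rA-(1+\Delta)^2A-A\,\cG\star A^2$, all fields being smooth and
periodic. Then ${\cal E}(t)\le e^{2rt}{\cal E}(0)$ for all $t\ge0$, where
\[
 {\cal E}=\|a-A\|^2+\|b-\cG\star A^2\|^2+(1-r)^{-2}\|\partial_tA\|^2\,.
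\]
\end{theorem}

\begin{proof}
Put $b_*=\cG\star A^2\ge0$, $u=a-A$, $v=b-b_*$ and
$I(\rho)=\langle\cG\star\rho,\rho\rangle\ge0$. The terms cubic in $(u,v)$
cancel, leaving
\begin{align*}
 \half\frac{d}{dt}\left(\|u\|^2+\|v\|^2\right)
 &\le r\|u\|^2-\langle b_*u,u\rangle+\langle Au-\partial_tb_*,v\rangle
   -\langle{\cal M}v,v\rangle\\
 &\le r\|u\|^2-\langle b_*u,u\rangle+\half I(Au)+\half I(\partial_tb_*)\,.
\end{align*}
As $\cG\ge0$, the inequality
$2A(\x)u(\x)A(\x')u(\x')\le A(\x')^2u(\x)^2+A(\x)^2u(\x')^2$ gives
$I(Au)\le\langle b_*u,u\rangle$. Also
$\partial_tb_*=2\,\cG\star(A\partial_tA)$, so
$\half I(\partial_tb_*)\le2(1-r)^{-2}I(A\partial_tA)$. Differentiating the
model in time gives
\[
 \half\frac{d}{dt}\|\partial_tA\|^2\le r\|\partial_tA\|^2-2I(A\partial_tA)\,.
\]
Multiply this by $(1-r)^{-2}$ and add.
\end{proof}

\section{Local equations cannot track the flow}

Swift-Hohenberg equations are often refined by adding gradient terms to the
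cubic nonlinearity~\cite{CH}. Here I show that no such refinement is correct to
leading order. Consider
\begin{equation}
 \partial_tB=\eps^2\mu_1B-\xi_1^2\cD^2B-\cN(B)\,,
\label{rival}
\end{equation}
with any constants $\mu_1$ and $\xi_1$. Let $\cN$ be either
\begin{itemize}
\item[(i)] a homogeneous cubic polynomial, with constant coefficients, in $B$
and its derivatives up to some order $n$; or
\item[(ii)] $B\,\cG\star B^2$, with a kernel that is not matched.
\end{itemize}

\begin{theorem}\label{local}
For every finite Prandtl number, $\beta$ is not a rational function. For every
model~(\ref{rival}) there are a lattice, a time $T>0$ and a sum $A_0$ of two
critical rolls with the following property. The flows with
$U(0)=\eps\Phi_0A_0$ satisfy
\[
 \liminf_{\eps\to0}\ \eps^{-1}\sup_{0\le t\le T/\eps^2}\|\theta-\Theta B\|>0
\]
for every family of solutions $B$ of~(\ref{rival}) on that lattice which is
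uniformly $O(\eps)$, together, in case~(i), with its derivatives up to order
$n+1$.
\end{theorem}

Theorems \ref{valid} and~\ref{local} together say that a kernel gives a valid
model if and only if it is matched. No kernel with a rational transform is
matched. This excludes the classical equation, and also any model that, like
the toy problem, obtains its feedback from $A^2$ by solving finitely many
elliptic equations with constant coefficients in the plane.

The obstruction comes from the viscous boundary layers of harmonics with large
complex wavenumber.

\begin{lemma}\label{asym}
There are constants $c_0$ and $c_1$ such that, as $|s|\to\infty$ with
${\rm Re}\,s\ge0$,
\[
 g(s)=c_1s+c_0-\kappa^2f''(\half)^4\,s^{-1/2}+O(|s|^{-3/4})\,.
\]
Moreover $f''(\half)\ne0$.
\end{lemma}

\begin{proof}
Work with odd complex functions of $z$, the $L^2$ norm, and the bilinear
pairing $(\cdot,\cdot)$. Let $L$ invert $\Lambda$ with Dirichlet conditions.
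It is symmetric, and $\|L\|\le1/|s|$. Put
$e=\sinh(\sqrt s\,z)/\sinh(\half\sqrt s)$. Then $\|e\|=O(|s|^{-1/4})$, and
$(e,e)=s^{-1/2}$ up to an exponentially small error. If $v$ vanishes on the
plates, then
\begin{equation}
 Lv=(v+Lv'')/s\,,\qquad(e,\Lambda v)=-2v'(\half)\,.
\label{green}
\end{equation}
By the second identity, the inverse of $\Lambda^2$ with clamped conditions is
\[
 \Gamma=L(1-\Pi)L\,,\qquad\Pi v=e\,(e,v)/(e,e)\,.
\]
Here $\|\Pi\|=O(1)$, so $\|\Gamma\|=O(|s|^{-2})$.

Let $v$ vanish on the plates and range over a bounded set in $C^2$.
By~(\ref{green}), both $s(e,v)$ and $s^2(e,Lv)$ equal
$-2v'(\half)+O(|s|^{-1/4})$. In particular $\|\Pi v\|=O(|s|^{-3/4})$. Repeated
use of the first identity, with
$(v,\Gamma v)=(Lv,Lv)-(e,Lv)^2/(e,e)$, now yields
\begin{align}
 s^2(v,Lv)&=s(v,v)+(v,v'')+O(|s|^{-1})\,,\label{e1}\\
 s^2\Gamma v&=v+O(|s|^{-3/4})\,,\label{e2}\\
 s^3(v,\Gamma v)&=s(v,v)+2(v,v'')-4v'(\half)^2s^{-1/2}+O(|s|^{-3/4})\,.
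 \label{e3}
\end{align}

Eliminate $\phi=\Gamma(R_c\tau-\kappa m_s)$ from (\ref{harm}) and~(\ref{g}).
With $\tilde h=h_s+R_c\kappa s\Gamma m_s$,
\[
 \tau=-L\tilde h+R_c^2sL\Gamma\tau\,,\qquad
 g=\kappa^2s(m_s,\Gamma m_s)-(\tilde h,\tau)\,.
\]
Since $\|sL\Gamma\|=O(|s|^{-2})$ and $\|\tilde h\|=O(|s|)$, the equation for
$\tau$ has a unique solution for large $|s|$, and
\[
 g=\kappa^2s(m_s,\Gamma m_s)+(\tilde h,L\tilde h)+O(|s|^{-1})\,.
\]
The function $v=m_s/s$ is affine in $1/s$, vanishes on the plates, and has
$v'(\half)=\half f''(\half)^2+O(1/|s|)$. By~(\ref{e3}), the first term of $g$
therefore has the form stated in the lemma. By~(\ref{e2}),
\[
 \tilde h=h_s+\half R_c\kappa f'\omega+O(|s|^{-3/4})\,,
\]
whose explicit part is affine in $s$ and vanishes on the plates.
By~(\ref{e1}), the second term of $g$ is affine in $s$ up to $O(|s|^{-3/4})$.
This proves the expansion.

Suppose that $f''(\half)=0$. Then at $s=s_0$ each of $f$, $\Lambda f$ and
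$\Lambda^2f=R_c\Theta$ vanishes on both plates, and $\Lambda^3f=R_c^2s_0f$. The
numbers $(s_0+n^2\pi^2)^3$ are distinct, so $f$ is a non-zero multiple of a
single $\sin n\pi(z+\half)$. This contradicts $f'(\half)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The function $\beta(s)=g(0)+g(s)+g(4s_0-s)$ is meromorphic on $\mathbb C$. On
the line $s=2s_0+iy$, Lemma~\ref{asym} gives
\[
 \beta=\mbox{const}-\sqrt2\,\kappa^2f''(\half)^4\,y^{-1/2}+O(y^{-3/4})\,,
 \qquad y\to+\infty\,.
\]
A rational function has an expansion in integer powers of $y$. So $\beta$ is
not rational and, by analytic continuation, it agrees with no rational function
on any interval.

Now take $\kk_1=(k_0,0)$ and $\kk_2=k_0(\cos\varphi,\sin\varphi)$ with
$\cos\varphi$ irrational, and let these generate the lattice of wavevectors.
Its only critical points are $\pm\kk_1$ and $\pm\kk_2$. On the field
$a_1e^{i\kk_1\cdot\x}+a_2e^{i\kk_2\cdot\x}+{\rm c.c.}$, the coefficient of
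$e^{i\kk_1\cdot\x}$ in $\cN$ has the form
\[
 a_1\left(\nu_0|a_1|^2+\nu(\varphi)|a_2|^2\right).
\]
For a convolution, $\nu_0=\beta_\gamma(0)$ and
$\nu(\varphi)=2\beta_\gamma(s_\varphi)$, where
$s_\varphi=2s_0(1-\cos\varphi)$. In case~(i), $\nu$ is a trigonometric
polynomial, so its even part is a polynomial in $s_\varphi$. In either case
$\nu(\varphi)\ne2\beta(s_\varphi)$ on an open set of angles. Fix such an angle
with irrational cosine. Then choose $A_0$ with amplitudes $a_1,a_2>0$ such that
\begin{equation}
 \mu-\beta(0)a_1^2-2\beta(s_\varphi)a_2^2\ \ne\
 \mu_1-\nu_0a_1^2-\nu(\varphi)a_2^2\,.
\label{differ}
\end{equation}

Constants may now depend on this lattice. Let $A$ solve~(\ref{model}) with a
matched kernel and $A(0)=\eps A_0$. By the remark after Theorem~\ref{valid},
$A=O(\eps)$ uniformly for $t\le T/\eps^2$, with some $T>0$. That theorem gives
$\|\theta-\Theta A\|=O(\eps^2)$. By~(\ref{Eest}), $\|\cD A\|=O(\eps^2)$, so the
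non-critical modes of $A$ are $O(\eps^2)$. Hence $A/\eps$ converges in $L^2$,
uniformly in the slow time $\eps^2t$, to a two-roll field $A^0$. Its amplitudes
obey
\[
 \dot a_1=a_1\left(\mu-\beta(0)|a_1|^2-2\beta(s_\varphi)|a_2|^2\right),
\]
and the same equation with the indices exchanged.

Suppose that the lower limit in the theorem were zero. Along a sequence
$\eps\to0$, $B/\eps$ would then converge to $A^0$ in $L^2$, uniformly in slow
time. In case~(i) it would converge in $H^n$ as well, by interpolation. In both
cases the uniform bounds give $\cN(B)/\eps^3\to\cN(A^0)$ in $L^2$. Take the
coefficient of $e^{i\kk_1\cdot\x}$ in~(\ref{rival}), to which $\cD^2B$
contributes nothing. Integrate in slow time and pass to the limit. The result
is
\[
 \dot a_1=a_1\left(\mu_1-\nu_0|a_1|^2-\nu(\varphi)|a_2|^2\right).
\]
At time zero the two equations for $a_1$ contradict~(\ref{differ}).
\end{proof}

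Theorem~\ref{local} does not say that the discrepancy is numerically large.
Polynomials approximate $\beta$ on $[0,4s_0]$, and a local model of high order
may well be adequate in practice. But each fixed local model keeps a relative
error that does not vanish at onset, whereas the relative error of the matched
non-local equation is $O(\eps)$.

\end{document}
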